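\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}

\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BMO}{{\rm BMO}}

\begin{document}
\allowdisplaybreaks

\title[Weighted inequalities for fractional powers]{A short proof of the weighted inequalities for fractional powers of elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Auscher and Martell on weighted bounds for negative powers of divergence form elliptic operators and for their iterated commutators with BMO functions, for all the exponents and weights in the original statement. H\"older's inequality removes the weight at each fixed time of the semigroup, and Hedberg's splitting, applied to local averages, handles the integral in time. Neither a good-$\lambda$ inequality nor sparse domination is needed, and the maximal theorem is used only for Lebesgue measure.
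\end{abstract}

\maketitle

\section{Introduction}

Muckenhoupt and Wheeden \cite{MW} determined the weights for which the Hardy--Littlewood--Sobolev inequality remains true. If $1<p<q<\infty$ and $\alpha/n=1/p-1/q$, the Riesz potential $I_\alpha=(-\Delta)^{-\alpha/2}$ on $\re^n$ maps $L^p(w^p)$ into $L^q(w^q)$ exactly when $w\in A_{1+1/p'}\cap RH_q$. Their argument compares $I_\alpha$ with the fractional maximal operator $M_\alpha$ through a good-$\lambda$ inequality. The corresponding bounds for commutators with BMO functions go back to Chanillo \cite{Cha} when $w=1$, and to Segovia and Torrea \cite{ST} in general.

Auscher and Martell \cite{AM} extended these estimates to
\begin{equation}\label{eq:def}
L^{-\alpha/2}=\frac1{\Gamma(\alpha/2)}\int_0^\infty \tau^{\alpha/2}\,e^{-\tau L}\,\frac{d\tau}{\tau}
=\frac2{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha}\,e^{-t^2L}\,\frac{dt}{t},
\end{equation}
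where $L=-\operatorname{div}(A\nabla)$ is elliptic with bounded complex coefficients (see Section \ref{sec:elliptic}). Here the heat kernel may have no pointwise bounds. The exponents $p$ for which $\{e^{-\tau L}\}_{\tau>0}$ is uniformly bounded on $L^p(dx)$ form an interval, whose endpoints $p_-$, $p_+$ satisfy $1\le p_-<2<p_+\le\infty$.

\begin{theor}[{\cite[Theorem 1.3]{AM}}]\label{th:main}
Suppose that $p_-<p<q<p_+$, $\alpha/n=1/p-1/q$ and
$$
w\in A_{1+\frac1{p_-}-\frac1p}\cap RH_{q\,(\frac{p_+}{q})'}.
$$
Then $L^{-\alpha/2}$ extends from $L^\infty_c$ to a bounded operator from $L^p(w^p)$ to $L^q(w^q)$.
\end{theor}

The commutator of order $k\ge0$ of a linear operator $T$ with a function $b$ is
\begin{equation}\label{eq:comm}
T_b^kf(x)=T\big((b(x)-b)^kf\big)(x)=\sum_{m=0}^k(-1)^m\binom km\,b(x)^{k-m}\,T(b^mf)(x).
\end{equation}

\begin{theor}[{\cite[Theorem 1.4]{AM}}]\label{th:comm}
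Let $p$, $q$, $\alpha$, $w$ be as in Theorem \ref{th:main}. For each integer $k\ge1$ there is a constant $C$ such that, for all $b\in\BMO$ and $f\in L^\infty_c$,
$$
\|(L^{-\alpha/2})_b^kf\|_{L^q(w^q)}\le C\,\|b\|_{\BMO}^k\,\|f\|_{L^p(w^p)}.
$$
\end{theor}

The proof in \cite{AM} combines the two-parameter good-$\lambda$ inequality of \cite{AM1}, the case $w=1$ from \cite{Aus}, the weighted theory of $M_\alpha$, and local estimates for $L^{-\alpha/2}(I-e^{-r^2L})^m$ obtained from the semigroup at complex times. The commutators call in addition for Orlicz maximal operators, an induction on $k$ and a truncation of $b$. Bui and Zheng \cite{BZ} gave a second proof. They establish a sparse domination, by a stopping time argument involving a grand maximal truncation of the operator, and then estimate the sparse forms. More recently Liu and Wang \cite{LW} have treated matrix weights. They combine local estimates for the semigroup with a bound for sums over a dyadic grid, which they prove by decomposing the grid into chains adapted to the functions, a device they attribute to Yang, Yuan and Zhang.

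The purpose of this note is to prove both theorems directly from \eqref{eq:def}, in two steps. First, H\"older's inequality shows that $f\mapsto w\,e^{-t^2L}(w^{-1}f)$ satisfies an \emph{unweighted} local $L^{p_1}-L^{q_1}$ estimate at scale $t$, for some $p_1<p$ and $q_1>q$. Factors $b-b_B$ cost an arbitrarily small part of this room in the exponents. Second, any such estimate can be integrated against $t^\alpha\,dt/t$, by splitting the integral at one point (Lemma \ref{lemma:sum}). Since $\alpha>0$, no cancellation is needed, and we obtain the inequalities with the absolute value inside the integral.

About $L$ we use only the off-diagonal estimates at real times (Proposition \ref{prop:semi}), on which the three earlier proofs also rest. The other ingredients are the openness of the classes $A_r$ and $RH_s$, the unweighted Hardy--Littlewood maximal theorem and, for Theorem \ref{th:comm}, the John--Nirenberg inequality. In particular, the case $w=1$ and the sufficiency of the Muckenhoupt--Wheeden condition for $I_\alpha$ are consequences of the argument.

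Each step has precedents. The splitting is Hedberg's \cite{Hed}. Welland \cite{Wel} used it to simplify \cite{MW}, but his argument needs the kernel of $I_\alpha$ and weighted bounds for fractional maximal operators; see \cite{Cru} for a sparse proof in that classical case. H\"older's inequality is used to put weights into off-diagonal estimates in \cite{AM2}, and conditions on the weights with raised exponents appear in \cite{SW}. The closest argument we know is \cite[Section 2]{LW}. There too the weight is removed by H\"older's inequality with raised exponents, and the two bounds in \eqref{eq:min} below are played against each other along each chain \cite[Lemma 2.1]{LW}. Our observation is that one may do this at each point instead, so that no cubes have to be selected. We do not recover the quantitative dependence on the weight found in \cite{BZ,LW}. The abstract criteria \cite[Theorems 2.2 and 4.1]{AM} are bypassed here and are not reproved.

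Section \ref{sec:general} carries out the two steps for a general family of operators. In Section \ref{sec:proofs} we apply the result to the semigroup, and Section \ref{sec:sht} lists the changes needed in spaces of homogeneous type.

\section{Weighted estimates for general families}\label{sec:general}

For a ball $B\subset\re^n$ and $1\le s<\infty$ we put
$$
\|h\|_{s,B}=\Big(\frac1{|B|}\int_B|h|^s\,dx\Big)^{\frac1s},
\qquad
\M_sh(x)=\sup_{t>0}\|h\|_{s,B(x,t)}.
$$
H\"older's inequality reads $\|h_1h_2\|_{s,B}\le\|h_1\|_{s_1,B}\,\|h_2\|_{s_2,B}$ whenever $1/s_1+1/s_2\le1/s$. By the maximal theorem, $\M_s$ is bounded on $L^r(dx)$ for $r>s$. We write $\|\cdot\|_r$ for the norm of $L^r(dx)$.

\subsection{Muckenhoupt weights and BMO}

A weight is a locally integrable function which is positive almost everywhere. Let $0<v<\infty$ and $1<u<\infty$. The classes $A_{1+1/v}$ and $RH_u$ are defined, respectively, by the conditions
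$$
\|w\|_{1,B}\,\|w^{-1}\|_{v,B}\le C
\qquad\text{and}\qquad
\|w\|_{u,B}\le C\,\|w\|_{1,B},
$$
with $C$ independent of the ball $B$. Since $\|w\|_{u,B}\le2^{jn/u}\|w\|_{u,2^jB}$, a weight in both classes satisfies
\begin{equation}\label{eq:w}
\|w\|_{u,B}\,\|w^{-1}\|_{v,2^jB}\lesssim2^{jn/u},\qquad j\ge0.
\end{equation}
As usual, $b_B$ is the mean of $b$ over $B$ and $\|b\|_{\BMO}=\sup_B\|b-b_B\|_{1,B}$. We need three classical facts, from \cite{Muc}, \cite{Geh} and \cite{JN} respectively.

\begin{prop}\label{prop:classical}\
\begin{itemize}
\item[$(i)$] If $1<r<\infty$, each weight in $A_r$ lies in $A_{\tilde r}$ for some $\tilde r\in(1,r)$.
\item[$(ii)$] If $1<s<\infty$, each weight in $RH_s$ lies in $RH_{\tilde s}$ for some $\tilde s\in(s,\infty)$.
\item[$(iii)$] If $1\le s<\infty$, then $\|b-b_B\|_{s,B}\le C_{n,s}\|b\|_{\BMO}$ for every ball $B$.
\end{itemize}
\end{prop}

From $(iii)$ and $|b_{2B}-b_B|\le2^n\|b\|_{\BMO}$ we get
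\begin{equation}\label{eq:JN}
\|b-b_B\|_{s,2^jB}\lesssim(1+j)\,\|b\|_{\BMO},\qquad j\ge0.
\end{equation}

\subsection{The general statement}

Let $\E$ be the space of compactly supported functions that belong to $L^r(dx)$ for every $r<\infty$. It contains $L^\infty_c$ and, by $(iii)$, it is stable under multiplication by BMO functions. Thus \eqref{eq:comm} makes sense on $\E$ for any linear operator defined there.

\begin{theor}\label{th:general}
Let $1\le p_0<p<q<q_0<\infty$ and $\alpha/n=1/p-1/q$. Let $\{S_t\}_{t>0}$ be linear operators on $\E$ such that $S_tf(x)$ is measurable in $(x,t)$ and, for some numbers $\gamma_j\ge0$,
\begin{equation}\label{eq:hyp}
\|S_tf\|_{q_0,B}\le\sum_{j\ge1}\gamma_j\,\|f\|_{p_0,2^jB}
\end{equation}
whenever $f\in\E$ and $B$ is a ball of radius $t$. Let $w\in A_{1+1/v}\cap RH_u$, where
\begin{equation}\label{eq:uv}
0<\frac1v<\frac1{p_0}-\frac1p,\qquad0<\frac1u<\frac1q-\frac1{q_0}.
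\end{equation}
\begin{itemize}
\item[$(a)$] If $\sum_j2^{jn/u}\gamma_j<\infty$, then for all $f\in\E$
$$
\Big\|\int_0^\infty t^\alpha\,|S_tf|\,\frac{dt}t\Big\|_{L^q(w^q)}\le C\,\|f\|_{L^p(w^p)}.
$$
\item[$(b)$] If $k\ge1$ and $\sum_jj^k\,2^{jn/u}\gamma_j<\infty$, then for all $f\in\E$ and $b\in\BMO$
$$
\Big\|\int_0^\infty t^\alpha\,|(S_t)_b^kf|\,\frac{dt}t\Big\|_{L^q(w^q)}\le C\,\|b\|_{\BMO}^k\,\|f\|_{L^p(w^p)}.
$$
\end{itemize}
\end{theor}

Because $w\in L^u_{\rm loc}$ and $u>q>p$, both $L^\infty_c$ and $\E$ are dense subspaces of $L^p(w^p)$.

\subsection{The technical result}

The next lemma involves neither weights nor operators. It is a relative of the Hardy--Littlewood--Sobolev embeddings between tent spaces (compare \cite[Theorem 2.19]{Ame} and \cite[Theorem 3.19]{Haa}). Its proof joins Hedberg's splitting to the averaging identity familiar from \cite{CMS}.

\begin{lemma}\label{lemma:sum}
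Let $1\le p_1<p<q<q_1<\infty$ and $\alpha/n=1/p-1/q$. Suppose that $F\in L^p(dx)$, that $H_t(x)\ge0$ is measurable in $(x,t)$, and that
\begin{equation}\label{eq:HF}
\|H_t\|_{q_1,B(x,t)}\le\sup_{\rho\ge t}\|F\|_{p_1,B(x,\rho)},\qquad x\in\re^n,\quad t>0.
\end{equation}
Then, with $C$ depending only on $n$ and the exponents,
$$
\Big\|\int_0^\infty t^\alpha\,H_t\,\frac{dt}t\Big\|_q\le C\,\|F\|_p.
$$
\end{lemma}

\begin{proof}
We may assume that $\|F\|_p=1$. Then $\|F\|_{p_1,B(x,\rho)}\le\|F\|_{p,B(x,\rho)}\lesssim\rho^{-n/p}$, so that \eqref{eq:HF} gives
\begin{equation}\label{eq:min}
\|H_t\|_{q_1,B(x,t)}\lesssim\min\big\{\M_{p_1}F(x),\,t^{-n/p}\big\}.
\end{equation}
For $a>0$, splitting at $t=a^{-p/n}$ and using $\alpha>0$ and $\alpha-n/p=-n/q$, we compute
\begin{equation}\label{eq:hedberg}
\int_0^\infty t^\alpha\min\{a,t^{-n/p}\}\,\frac{dt}t=\Big(\frac1\alpha+\frac qn\Big)\,a^{p/q}.
\end{equation}
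Now take $g\ge0$ with $\|g\|_{q'}=1$. For each $t$, Tonelli's theorem and H\"older's inequality yield
\begin{equation}\label{eq:average}
\int_{\re^n}H_t\,g\,dx=\int_{\re^n}\|H_t\,g\|_{1,B(x,t)}\,dx
\le\int_{\re^n}\|H_t\|_{q_1,B(x,t)}\,\M_{q_1'}g(x)\,dx.
\end{equation}
We integrate against $t^\alpha\,dt/t$ and insert \eqref{eq:min} and \eqref{eq:hedberg}:
\begin{align*}
\int_{\re^n}\Big(\int_0^\infty t^\alpha H_t\,\frac{dt}t\Big)\,g\,dx
&\lesssim\int_{\re^n}(\M_{p_1}F)^{p/q}\,\M_{q_1'}g\,dx\\
&\le\|\M_{p_1}F\|_p^{p/q}\,\|\M_{q_1'}g\|_{q'}\lesssim1.
\end{align*}
The last step is the maximal theorem, which applies because $p_1<p$ and $q_1'<q'$. Taking the supremum over $g$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}, Part $(a)$}

Define $p_1$ and $q_1$ by
$$
\frac1{p_1}=\frac1{p_0}-\frac1v,\qquad\frac1{q_1}=\frac1{q_0}+\frac1u.
$$
By \eqref{eq:uv} we have $p_0<p_1<p<q<q_1<q_0$. Let $f\in\E$ and $B=B(x,t)$. H\"older's inequality, \eqref{eq:hyp}, H\"older's inequality again and \eqref{eq:w} give
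\begin{equation}\label{eq:conj}
\begin{split}
\|w\,S_tf\|_{q_1,B}
&\le\|w\|_{u,B}\,\|S_tf\|_{q_0,B}\\
&\le\sum_{j\ge1}\gamma_j\,\|w\|_{u,B}\,\|w^{-1}\|_{v,2^jB}\,\|wf\|_{p_1,2^jB}\\
&\lesssim\sum_{j\ge1}2^{jn/u}\,\gamma_j\,\|wf\|_{p_1,2^jB}.
\end{split}
\end{equation}
The coefficients are summable, so \eqref{eq:HF} holds with $H_t=w\,|S_tf|$ and $F=C\,wf$. Lemma \ref{lemma:sum} now gives $(a)$. \qed

\subsection{Proof of Theorem \ref{th:general}, Part $(b)$}

Keep $p_1$, $q_1$ as above and fix $s<\infty$ so large that
$$
\frac1{p_2}:=\frac1{p_1}-\frac ks>\frac1p,\qquad\frac1{q_2}:=\frac1{q_1}+\frac ks<\frac1q.
$$
Let $B=B(x,t)$ and $\beta=b-b_B$. For $0\le m\le k$ we use H\"older's inequality before and after applying \eqref{eq:conj} to $\beta^mf\in\E$, and then \eqref{eq:JN}:
\begin{align*}
\|w\,\beta^{k-m}S_t(\beta^mf)\|_{q_2,B}
&\le\|\beta\|_{s,B}^{k-m}\,\|w\,S_t(\beta^mf)\|_{q_1,B}\\
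&\lesssim\|\beta\|_{s,B}^{k-m}\sum_{j\ge1}2^{jn/u}\,\gamma_j\,\|\beta\|_{s,2^jB}^m\,\|wf\|_{p_2,2^jB}\\
&\lesssim\|b\|_{\BMO}^k\sum_{j\ge1}j^k\,2^{jn/u}\,\gamma_j\,\|wf\|_{p_2,2^jB}.
\end{align*}
Since $(S_t)_b^k=(S_t)_\beta^k$, the expansion \eqref{eq:comm} shows that
$$
\|w\,(S_t)_b^kf\|_{q_2,B(x,t)}\le C\,\|b\|_{\BMO}^k\,\sup_{\rho\ge t}\|wf\|_{p_2,B(x,\rho)}.
$$
Thus $(b)$ follows from Lemma \ref{lemma:sum}, with the exponents $p_2$, $q_2$ and the functions $H_t=w\,|(S_t)_b^kf|$ and $F=C\,\|b\|_{\BMO}^k\,wf$. \qed

\section{Proof of Theorems \ref{th:main} and \ref{th:comm}}\label{sec:proofs}

\subsection{The elliptic operators}\label{sec:elliptic}

The coefficients are given by $A\in L^\infty(\re^n;\co^{n\times n})$ with $\operatorname{Re}A(x)\xi\cdot\bar\xi\ge\lambda|\xi|^2$ for some $\lambda>0$, all $\xi\in\co^n$ and almost all $x$. By $L$ we mean the maximal accretive operator on $L^2(dx)$ associated with the form $\int A\nabla f\cdot\overline{\nabla g}\,dx$ on $W^{1,2}(\re^n)$. Its semigroup is strongly continuous on $L^2(dx)$, so for $f\in\E$ we may choose $e^{-\tau L}f(x)$ measurable in $(x,\tau)$. We quote the standard unweighted off-diagonal estimates.

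\begin{prop}[\cite{Aus}; see also \cite{AM2}]\label{prop:semi}
If $p_-<p_0\le q_0<p_+$, there are constants $C,c>0$ such that
$$
\|e^{-\tau L}f\|_{L^{q_0}(E_2)}\le C\,\tau^{-\frac n2(\frac1{p_0}-\frac1{q_0})}\,e^{-c\,\operatorname{dist}(E_1,E_2)^2/\tau}\,\|f\|_{p_0}
$$
for all $\tau>0$, all closed sets $E_1,E_2\subset\re^n$ and all $f\in L^2(dx)\cap L^{p_0}(dx)$ supported in $E_1$.
\end{prop}

\subsection{Auxiliary lemma}

The usual decomposition into annuli puts this estimate in the form we need.

\begin{lemma}\label{lemma:annuli}
If $p_-<p_0\le q_0<p_+$, then $S_t=e^{-t^2L}$ satisfies \eqref{eq:hyp} with $\gamma_j=C\,2^{jn/p_0}e^{-c\,4^j}$, for some $C,c>0$.
\end{lemma}

\begin{proof}
Let $B$ have radius $t$. Write $f\in\E$ as the finite sum of $f_1=f\chi_{2B}$ and $f_j=f\chi_{2^jB\setminus2^{j-1}B}$, $j\ge2$. For $j\ge2$ the support of $f_j$ is at distance at least $2^{j-2}t$ from $B$. Hence Proposition \ref{prop:semi} gives, for all $j\ge1$ and with a new value of $c$,
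$$
\|S_tf_j\|_{q_0,B}\lesssim t^{-\frac n{q_0}}\,t^{-\frac n{p_0}+\frac n{q_0}}\,e^{-c\,4^j}\,\|f_j\|_{p_0}
\lesssim2^{jn/p_0}\,e^{-c\,4^j}\,\|f\|_{p_0,2^jB}.
$$
It remains to sum over $j$.
\end{proof}

\subsection{The proofs}

Let $p$, $q$, $\alpha$, $w$ be as in Theorem \ref{th:main}, and note that $q\,(p_+/q)'=(1/q-1/p_+)^{-1}$, also when $p_+=\infty$. By Proposition \ref{prop:classical} $(i)$ and $(ii)$, we have $w\in A_{1+1/v}\cap RH_u$ for some $u$, $v$ with
$$
0<\frac1v<\frac1{p_-}-\frac1p,\qquad0<\frac1u<\frac1q-\frac1{p_+}.
$$
These inequalities are strict, so \eqref{eq:uv} holds for some $p_0\in(p_-,p)$ and $q_0\in(q,p_+)$. By Lemma \ref{lemma:annuli}, both parts of Theorem \ref{th:general} apply to $S_t=e^{-t^2L}$, for every $k$. They apply with the weight $w$, and also with the weight $1$.

Let $f\in\E$. Part $(a)$ with the weight $1$ shows that $\int_0^\infty t^\alpha|S_tf|\,dt/t$ belongs to $L^q(dx)$. Therefore the integral \eqref{eq:def} defining $L^{-\alpha/2}f$ converges absolutely almost everywhere and, by dominated convergence, it is the limit in $L^q(dx)$ of its truncations. The same holds for each $b^mf\in\E$. From \eqref{eq:comm} we obtain, for every $k\ge0$,
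$$
|(L^{-\alpha/2})_b^kf|\le\frac2{\Gamma(\alpha/2)}\int_0^\infty t^\alpha\,|(S_t)_b^kf|\,\frac{dt}t
\qquad\text{almost everywhere}.
$$
For $k=0$, part $(a)$ and the density of $L^\infty_c$ in $L^p(w^p)$ prove Theorem \ref{th:main}. For $k\ge1$, part $(b)$ proves Theorem \ref{th:comm}. \qed

\section{Spaces of homogeneous type}\label{sec:sht}

Theorem \ref{th:general} carries over to the setting of \cite[Section 5]{AM}. Let $(\X,d)$ be a metric space with a Borel measure $\mu$ such that, for some $c,n,D>0$ and all $x\in\X$ and $r>0$,
$$
\mu(B(x,r))\ge c\,r^n,\qquad\mu(B(x,2r))\le D\,\mu(B(x,r))<\infty.
$$
Take all norms and averages with respect to $\mu$. The maximal theorem and the John--Nirenberg inequality remain valid, and the lower bound on the measure of balls gives \eqref{eq:min}.

Two changes are needed. The factor $2^{jn/u}$ becomes $D^{j/u}$, in \eqref{eq:w} and hence in the conditions on $\gamma_j$. The equality in \eqref{eq:average} becomes an inequality: since $B(x,t)\subset B(y,2t)$ when $d(x,y)<t$, for $h\ge0$ we have
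$$
\int_\X\|h\|_{1,B(x,t)}\,d\mu(x)=\int_\X h(y)\int_{B(y,t)}\frac{d\mu(x)}{\mu(B(x,t))}\,d\mu(y)\ge\frac1D\int_\X h\,d\mu.
$$
The rest of the proofs of Lemma \ref{lemma:sum} and Theorem \ref{th:general} is unchanged.

\end{document}
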